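\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\Proof{{\sl Proof.}\ }
\DeclareMathOperator{\ord}{ord}

\title{The generalized Freiheitssatz for Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Poisson algebras with $n$ generators and $m<n$ relations. We prove that some $n-m$ of the generators remain free if the relations are homogeneous of degrees not divisible by the characteristic. In characteristic zero the same holds if the commutative parts of the relations define a variety with a component of dimension $n-m$. For arbitrary relations the statement is false: in characteristic zero, three relations can make a free Poisson algebra of any finite rank commutative modulo nilpotent elements. We also extend the one-relator theorem to characteristics greater than the degree of the relation.
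\end{abstract}

\maketitle

\section{Introduction}

A free Poisson algebra is built from a polynomial algebra and a free Lie algebra, and one expects it to share the good properties of both. In characteristic zero this has been confirmed for centralizers \cite{MLU1}, for automorphisms in rank two \cite{MLTU}, and for quotients by one relation. The last result is the Freiheitssatz of L.\,Makar-Limanov and U.\,Umirbaev \cite{MLU}: if $f\in k\{x_1,\ldots,x_n\}$ involves $x_n$, then $(f)\cap k\{x_1,\ldots,x_{n-1}\}=0$. It was carried over to generic Poisson algebras in \cite{KMS}.

Our subject is the case of several relations.

One-relator theorems of this type are due to W.\,Magnus \cite{Magnus} for groups, to A.\,I.\,Shirshov \cite{Shirshov} for Lie algebras, and to L.\,Makar-Limanov \cite{Makar} for associative algebras in characteristic zero. N.\,S.\,Romanovskii \cite{Rom} showed that in a group with $n$ generators and $m<n$ relations some $n-m$ of the generators generate a free group freely. The version for Lie algebras goes back to O.\,G.\,Kharlampovich \cite{Kh}; see also \cite{Kras}. For nonzero commutative algebras the corresponding statement is Krull's height theorem. Accordingly, we say that the \emph{generalized Freiheitssatz} holds for $f_1,\ldots,f_m\in k\{x_1,\ldots,x_n\}$ if $(f_1,\ldots,f_m)\cap k\{S\}=0$ for some set $S$ of $n-m$ generators. We obtain the following results.

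(1) Over any field, the generalized Freiheitssatz holds for homogeneous relations whose degrees are nonzero in $k$ (Theorem \ref{t1}). The restriction on the degrees cannot be dropped.

(2) In characteristic zero, it holds for relations with arbitrary bracket terms, provided that their commutative parts define a variety with a component of dimension $n-m$ (Theorem \ref{t2} and Corollary \ref{c2}).

(3) The theorem of \cite{MLU} remains true in characteristic $p>\deg_{x_n}f$, and this bound is sharp (Theorem \ref{t3}).

(4) For arbitrary relations the generalized Freiheitssatz is false. In characteristic zero there are, for every $n$, three relations without constant terms modulo which every bracket is nilpotent (Theorem \ref{t4} and Corollary \ref{c3}).

So in characteristic zero the unrestricted statement is true for one nonconstant relation and false for every $m\geq3$. We do not settle the case of two arbitrary relations.

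As in \cite{Makar,MLU}, we turn relations into differential equations. The power series method of \cite{MLU} treats one equation. For systems we pass to characteristic $p$, where a differential field can be finite over its constants, and count solutions modulo $p$ as in the theory of $p$-fields \cite{Pfister}. The counterexample is inspired by A.\,Buium's theorem that the first jet space of a non-isotrivial curve of genus at least two is affine \cite{Buium}. It also uses high powers of the coordinates, a device familiar from the construction of jet differentials (see \cite{Brotbek}).

Section 2 contains two existence theorems for systems of differential equations. Section 3 shows that symplectic algebras have no common identity in any characteristic. The positive results are proved in Section 4, and the counterexample is constructed in Section 5.

\section{Differential equations}

In this section $k$ is a field of characteristic $p>0$. Fix $M\geq 1$ and a power $Q>1$ of $p$, and put
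$$
B=\{0,1,\ldots,Q-1\}^M,\qquad q=Q^M.
$$
We write $\a\leq\b$ for the coordinatewise order and $\a\preceq\b$ for the lexicographic order on $\mathbb Z_+^M$. Let $K$ be the separable closure of the rational function field $k(u_\a:\a\in B)$. Define commuting $k$-derivations $\partial_1,\ldots,\partial_M$ of $K$ by $\partial^\b u_\a=u_{\a+\b}$, where $u_\g=0$ for $\g\notin B$. The derivation $\partial_i^Q$ kills all $u_\a$, so $\partial^\a=0$ on $K$ for $\a\notin B$. The field of constants $C$ contains $K^p$, and hence is separably closed.

\begin{lm}\label{l1}
The matrix $(\partial^\a u_\b)_{\a,\b\in B}$ is invertible, and the elements $u_\b$ form a basis of $K$ over $C$.
\end{lm}
\Proof Put $\omega=(Q-1,\ldots,Q-1)$. The element $\partial^\a u_{\omega-\g}$ equals $u_\omega$ if $\a=\g$ and is zero unless $\a\leq\g$. This proves the first claim. Hence for $a\in K$ there are unique $c_\b\in K$ with $\partial^\a a=\sum_\b c_\b\partial^\a u_\b$ for all $\a$. Applying $\partial_i$ gives $\sum_\b\partial_i(c_\b)\partial^\a u_\b=0$, so $c_\b\in C$. $\Box$\\

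We use this basis to identify $K^n$ with the set of rational points of $\mathbb A_C^{nq}$. A differential equation over $K$ becomes a system of $q$ algebraic equations over $C$. The derivatives $\partial^\a x_j$, $\a\in B$, are linear coordinates on $\mathbb A^{nq}_K$. In particular, a nonzero differential polynomial of order less than $Q$ does not vanish identically on $K^n$.

We need the Nullstellensatz for $p$-fields \cite[Chapter 4]{Pfister}: if all finite extensions of $C$ have $p$-power degree, then $l$ forms over $C$ of degrees prime to $p$ in $l+1$ variables have a nontrivial common zero over $C$. (By Bezout's theorem their zero set carries a zero-cycle of degree prime to $p$.)

\begin{pr}\label{p1}
Give each unknown $x_j$, $1\leq j\leq n$, and all its derivatives a positive integer weight $w_j$. Let $f_1,\ldots,f_m$, $m<n$, be homogeneous differential polynomials over $K$ of weights prime to $p$. For every set $S$ of $n-m$ unknowns let $g_S$ be a nonzero differential polynomial in $S$ over $K$ of order at most $r$. If $Q>nr$, then the $f_i$ have a common zero in $K^n$ at which some $g_S$ does not vanish.
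\end{pr}
\Proof Put $s=n-m$, and let $W\subseteq\mathbb A_C^{nq}$ be the Zariski closure of the set of solutions in $K^n$. We first show that $\dim W\geq sq$. Let $\pi$ be the finite endomorphism of $\mathbb A_C^{nq}$ that raises the coordinates of $x_j$ to the power $w_j$. The equations $f_i\circ\pi=0$ amount to $mq$ forms of degrees prime to $p$. The closure $W'$ of their rational zeros is a cone, and $\pi(W')\subseteq W$. If $\dim W'<sq$, then some linear subspace of dimension $mq+1$ defined over $C$ meets $W'$ only at the origin. This contradicts the Nullstellensatz for $p$-fields.

So $W$ has a component $V$ with $\dim V\geq sq$. Rational points are dense in $V$, hence $V$ is geometrically integral. Therefore $L=K\otimes_C C(V)$ is a separable field extension of $K$, and $\Omega=\Omega_{L/K}$ has dimension $\dim V$ over $L$. The $\partial_i$ act on $L$ and on $\Omega=K\otimes_C\Omega_{C(V)/C}$ through the first factor and commute with $d$. The elements $d\partial^\a x_j$, $\a\in B$, span $\Omega$.

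Suppose that every $g_S$ vanishes on all solutions. Then $g_S=0$ in $L$. Subextensions of $L/K$ are separable, so the elements $d\partial^\a x_j$ with $x_j\in S$ and $|\a|\leq r$ are linearly dependent. Choose a maximal set $T$ of unknowns for which the corresponding elements are independent. Then $|T|\leq s-1$. The span $\Omega_T$ of all $d\partial^\a x_j$ with $x_j\in T$ is stable under the $\partial_i$ and has dimension at most $(s-1)q$.

For $x_j\notin T$, maximality gives $\b$ with $|\b|\leq r$ such that
$$
d\partial^{\b+\g}x_j\in\Omega_T+\sum_{\a\prec\b+\g}L\,d\partial^\a x_j
$$
for $\g=0$. By differentiation this holds for every $\g$. Thus, modulo $\Omega_T$, all $d\partial^\a x_j$ are combinations of those with $\a\in B$ and $\a\not\geq\b$. There are at most $rq/Q$ such indices. Consequently
$$
\dim V\leq(s-1)q+nrq/Q<sq,
$$
a contradiction. $\Box$\\

In the next statement the derivations act on power series coefficientwise.

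\begin{pr}\label{p2}
Suppose that $\phi\in K[z_1,\ldots,z_m]^m$ has an isolated zero $\zeta\in K^m$ whose multiplicity $\mu$ is prime to $p$. Let $\Phi$ be an $m$-tuple of differential polynomials in $z_1,\ldots,z_m$ with coefficients in $K[t]$, such that $\Phi|_{t=0}=\phi$. Then $\Phi=0$ has a solution in $K[[t^{1/e}]]^m$ for some $e$.
\end{pr}
\Proof We start with two remarks on an integral curve $\Gamma$ over a separably closed field $E$ of characteristic $p$. For a rational point $\zeta$ and a nonzero rational function $u$ we have
$$
\ord_\zeta u=\sum_{\tilde\zeta}[E(\tilde\zeta):E]\,\ord_{\tilde\zeta}u,
$$
where $\tilde\zeta$ runs over the points of the normalization above $\zeta$. All the degrees here are powers of $p$.

(a) If $\Gamma$ has only finitely many rational points, then $\ord_\zeta u\equiv0\pmod p$. Indeed, a rational point of the normalization would be smooth, and then there would be infinitely many rational points.

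(b) Let $t$ be a nonconstant regular function vanishing at $\zeta$. Call an \emph{arc} a point of $\Gamma$ over $\bigcup_{p\nmid e}E[[t^{1/e}]]$, centered at $\zeta$, at which the function $t$ takes the value $t$. Then $\ord_\zeta t$ is congruent modulo $p$ to the number of arcs. Indeed, a rational point $\tilde\zeta$ with $e=\ord_{\tilde\zeta}t$ prime to $p$ gives $e$ arcs. The other points give none and contribute multiples of $p$.

Take $h\in K[z_1,\ldots,z_m]$ that vanishes at all zeros of $\phi$ except $\zeta$, with $h(\zeta)\neq0$. Since $K^p\subseteq C$, the condition $h^p\neq0$ defines an open set $U\subseteq\mathbb A_C^{mq}$. The zero scheme $W_0$ of $\phi$ in $U$ may have positive dimension, but $\zeta$ is its only rational point. The $mq$ equations of $W_0$ define a class in $A_0(W_0)$, the localized top Chern class \cite[Section 14.1]{Fulton}. By (a), the coefficient $\nu$ of $\zeta$ in this class is well defined modulo $p$.

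Let $\Psi$ be any tuple satisfying the assumptions on $\Phi$, and let $W\subseteq U\times\mathbb A^1$ be its zero scheme. Represent the corresponding class in $A_1(W)$ by a cycle $\sum n_\Gamma[\Gamma]$. Its intersection with $t=0$ is the above class on $W_0$ \cite[Theorem 6.4]{Fulton}. Curves on which $t$ is constant contribute nothing. By (b),
\begin{equation}\label{e1}
\nu\equiv\sum n_\Gamma\, a(\Gamma)\pmod p,
\end{equation}
where $a(\Gamma)$ is the number of arcs on $\Gamma$ centered at $(\zeta,0)$. Since $K\otimes_CC[[t^{1/e}]]=K[[t^{1/e}]]$, the arcs on $W$ are precisely the solutions of $\Psi=0$ in $\bigcup_{p\nmid e}K[[t^{1/e}]]^m$ with constant term $\zeta$. So it suffices to prove that $\nu\not\equiv0$.

To compute $\nu$, take $\Psi=\phi+t(Az+b)$ with a general matrix $A$ and a general vector $b$ over $K$. The triples $(z,A,b)$ for which $z$ is a multiple zero of $\phi+Az+b$ form a variety of dimension $m^2+m-1$. Hence all zeros of $\Psi$ over the algebraic closure of $K(t)$ are simple. At each arc the Jacobian matrix is therefore invertible, also in the coordinates over $C$. So the arc lies on a unique curve $\Gamma\subseteq W$, which is a generically reduced component of $W$, and $n_\Gamma=1$. By (\ref{e1}), $\nu$ is congruent to the total number $a$ of arcs.

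On the other hand, $\Psi=0$ defines near $(\zeta,0)$ a generically reduced complete intersection curve in $\mathbb A_K^m\times\mathbb A_K^1$, with local parameter $t$. Its intersection number with $t=0$ at this point is $\mu$, and it has the same arcs. Applying (b) over $K$ to its components, we get $\mu\equiv a\equiv\nu\pmod p$. $\Box$

\section{Identities of symplectic algebras}

From now on $k$ is an arbitrary field. A \emph{Poisson algebra} is a commutative associative algebra with identity, equipped with a Lie bracket that is a derivation in each argument. Its ideals are understood to be closed under brackets with arbitrary elements. The free Poisson algebra $P=k\{x_1,\ldots,x_n\}$ is the symmetric algebra $S(\mathfrak g)$ of the free Lie algebra $\mathfrak g$ on $x_1,\ldots,x_n$. Let $f\mapsto\bar f$ be the projection of $P$ onto $k[x_1,\ldots,x_n]$ that kills all brackets, and let $I$ be its kernel. Since $[\mathfrak g,\mathfrak g]=\sum_l[\mathfrak g,x_l]$, we have
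\begin{equation}\label{e2}
I=\sum_{l}\sum_{g\in P}P\,\{g,x_l\}.
\end{equation}

A commutative algebra with commuting derivations $\partial_1,\ldots,\partial_{2N}$ is a Poisson algebra under
\begin{equation}\label{e3}
\{a,b\}=\sum_{i=1}^N(\partial_ia\,\partial_{N+i}b-\partial_{N+i}a\,\partial_ib).
\end{equation}
Examples are the symplectic algebra $PS_N$ of polynomials in $2N$ variables and the field $K$ of Section 2 with $M=2N$. Evaluating $g\in P$ at differential indeterminates by means of (\ref{e3}), we obtain a differential polynomial $\tilde g$. In characteristic zero the next lemma is \cite[Corollary 2]{MLU}. The argument below works in all characteristics.

\begin{lm}\label{l2}
Given finitely many nonzero $g\in P$, there is $N$ such that none of them is an identity of $PS_N$. For this $N$ all the $\tilde g$ are nonzero.
\end{lm}
\Proof As $P$ is a domain, we may take the product and treat a single $g$. Let $d=\deg g$. The Lie algebra $\mathfrak g$ acts by left multiplication on the quotient of the free associative algebra by the words of length greater than $d$. This gives a homomorphism $\mathfrak g\to\mathfrak{gl}_h$, injective on elements of degree at most $d$. So $g$ has a nonzero image in $S(\mathfrak{gl}_h)$.

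Let $u_{ij},v_{ij}$ be the variables of $PS_{h^2}$, with $\{u_{ij},v_{ij}\}=1$. The elements $e_{ij}=\sum_lv_{il}u_{jl}$ satisfy $\{e_{ij},e_{ab}\}=\delta_{ja}e_{ib}-\delta_{ib}e_{aj}$. They are algebraically independent, as the substitution $u_{jl}=\delta_{jl}$ shows. Thus $S(\mathfrak{gl}_h)$ embeds in $PS_{h^2}$. $\Box$

\section{Homomorphisms into differential fields}

We pass to positive characteristic in the usual way. The algebra $P$ has a basis with integer structure constants. So finitely many assertions $0\neq g\in(f_1,\ldots,f_m)$ hold over a finitely generated subring $R\subseteq k$. We may assume that $R$ contains the inverse of a nonzero coefficient of each $g$, and the inverses of any finitely many given nonzero scalars. The assertions then survive reduction modulo a maximal ideal of $R$, and the residue field is finite.

\begin{theor}\label{t1}{\bf (Generalized Freiheitssatz)}
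Let $k$ be any field. Give the generators of $k\{x_1,\ldots,x_n\}$ nonnegative integer weights, and let $f_1,\ldots,f_m$ be homogeneous elements whose weights are nonzero in $k$. Then there is a set $S$ of at least $n-m$ generators, containing all generators of weight zero, such that $(f_1,\ldots,f_m)\cap k\{S\}=0$.
\end{theor}
\Proof Let $X_0$ be the set of generators of weight zero, and let $n_+$ be the number of the others. If $n_+\leq m$, we take $S=X_0$ and send the other generators to zero.

Let $n_+>m$, and suppose that the theorem fails. Then for each set $T$ of $n_+-m$ generators of positive weight there is a nonzero $g_T\in(f_1,\ldots,f_m)\cap k\{X_0\cup T\}$. By reduction we may assume that $k$ has characteristic $p>0$, with the weights of the $f_i$ prime to $p$. Choose $N$ by Lemma \ref{l2} so that all $\tilde g_T$ are nonzero, and let $r$ bound their orders. Construct $K$ with $M=2N$ and $Q>nr$.

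By the remark after Lemma \ref{l1}, we can give $X_0$ values in $K$ for which every $\tilde g_T$ remains a nonzero differential polynomial in $T$. Proposition \ref{p1} now gives values of the remaining generators that annihilate all $\tilde f_i$ but not some $\tilde g_T$. We obtain a Poisson homomorphism $P\to K$ that kills the $f_i$ and does not kill $g_T$, a contradiction. $\Box$

\begin{co}\label{c1}
A Poisson algebra of characteristic zero with $n$ generators and $m<n$ homogeneous defining relations of positive degrees contains a free Poisson subalgebra, freely generated by $n-m$ of these generators.
\end{co}

The condition on the weights is needed even for $m=1$. In characteristic $p$ put $u=\{x,z\}$ and
$$
f=u^px^{p-1}z-y^{3p}\in k\{x,y,z\}.
$$
This element is homogeneous of degree $3p$. The ideal $(f)$ contains $\{x,f\}=u^{p+1}x^{p-1}$, and hence also $y^{6p}$. So no two generators remain free.

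We turn to inhomogeneous relations.

\begin{theor}\label{t2}
Let $k$ be any field, $X=\{x_1,\ldots,x_{n-m}\}$, and $f_1,\ldots,f_m\in k\{X,z_1,\ldots,z_m\}$. Suppose that the algebraic system $\bar f_1=\ldots=\bar f_m=0$ in the unknowns $z_1,\ldots,z_m$ has an isolated solution $\zeta$ which is separable over $k(X)$ and whose multiplicity $\mu$ is nonzero in $k$. Then $(f_1,\ldots,f_m)\cap k\{X\}=0$.
\end{theor}
\Proof Suppose that $g\neq0$ lies in the intersection. Choose $R$ as above, with $\mu^{-1}\in R$. After enlarging $R$, we can find $0\neq h\in R[X]$ and a finite \'etale $R[X,h^{-1}]$-algebra $R'\subseteq k(X)(\zeta)$ containing the coordinates of $\zeta$. Put $\mathfrak m=(z-\zeta)$. We can also arrange that
$$
R'[z]/(\bar f_1,\ldots,\bar f_m,\mathfrak m^j),\qquad j=\mu,\ \mu+1,
$$
are free $R'$-modules of rank $\mu$, and that a coefficient of $h$ is a unit of $R$. By Nakayama's lemma, every homomorphism of $R'$ to a field takes $\zeta$ to an isolated solution of multiplicity $\mu$.

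Reduce modulo a maximal ideal of $R$ and choose $N$ with $\tilde g\neq0$. Construct $K$ over the residue field, with $M=2N$ and $Q$ greater than the order of $\tilde g$. There is $a\in K^{n-m}$ with $h(a)\tilde g(a)\neq0$. Since $K$ is separably closed, the substitution $X=a$ extends to a homomorphism $R'\to K$.

Now multiply the bracket (\ref{e3}) by a new constant $t$. The relations $f_i(a,z)=0$ become differential equations over $K[t]$ that reduce to $\bar f_i(a,z)=0$ at $t=0$. By Proposition \ref{p2} they have a solution in the Poisson algebra $K[[t^{1/e}]]$. The value of $g$ in this algebra is a polynomial in $t$, equal to $\tilde g(a)$ at $t=1$. So it is nonzero, a contradiction. $\Box$

\begin{co}\label{c2}
Let $k$ have characteristic zero. If the variety $\bar f_1=\ldots=\bar f_m=0$ in $\mathbb A^n_k$ has an irreducible component of dimension $n-m$, reduced or not, then the generalized Freiheitssatz holds for $f_1,\ldots,f_m$.
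\end{co}
\Proof Take for $X$ a set of generators that is a transcendence basis of the function field of this component. $\Box$\\

For one relation, Lemma \ref{l2} allows the argument of \cite{MLU} to be run in positive characteristic.

\begin{theor}\label{t3}
Let $f\in k\{X,z\}$ and $f\notin k\{X\}$. If the characteristic of $k$ is zero or greater than $\deg_zf$, then $(f)\cap k\{X\}=0$.
\end{theor}
\Proof Let $0\neq g\in k\{X\}$. Apply Lemma \ref{l2} to $g$ and to the highest part of $f$ with respect to $z$. Let $E$ be the field of differential rational functions in $X$, and let $h$ be an irreducible factor of the nonconstant polynomial $\tilde f\in E[\partial^\a z:\a\in\mathbb Z_+^{2N}]$. Let $u=\partial^\b z$ be the lexicographically highest derivative in $h$. The assumption on the characteristic gives $h_u=\partial h/\partial u\neq0$. So $h$ has a zero over an extension of $E$ at which $h_u\neq0$.

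For $\g\neq0$, the difference $\partial^\g h-h_u\partial^{\b+\g}z$ involves only $\partial^\a z$ with $\a\prec\b+\g$. By induction on the well-order $\preceq$, we can choose values of the $\partial^\a z$ with $\a\succ\b$ so that all $\partial^\g h$ vanish. Thus the differential ideal generated by $\tilde f$ is proper and does not contain the unit $\tilde g$. Hence $g\notin(f)$. $\Box$\\

The bound is sharp, since $\{x_1,x_2\}\in(z^p-x_1)$ in characteristic $p$.

\section{Relations with radicals}

In this section the characteristic is zero. The aim is to replace four elements of $I$ by three without changing the radical of the ideal that they generate. The first of the three will define a moving hypersurface covering the quadric cone $a_0b_1=a_1b_0$. The other two will force a solution onto the cone over a twisted cubic, and then into the vertex.

Put $d=4n+17$. Let $U,V$ be forms of degree $d-1$ in $Y=(Y_1,\ldots,Y_4)$ whose coefficients are polynomials of degree at most $3$ in $\mathbb Q[x_1,\ldots,x_n]$. Define
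$$
a_0=Y_1^d,\quad a_1=Y_3^d+Y_2U,\quad b_0=Y_2^d,\quad b_1=Y_4^d+Y_1V,
$$
$$
F=a_0b_1-a_1b_0=Y_1^dY_4^d-Y_2^dY_3^d+Y_1^{d+1}V-Y_2^{d+1}U.
$$
For any value of $x$, the forms $a_0,a_1,b_0,b_1$ vanish simultaneously only at $Y=0$. For $\lambda\in\mathbb G_m^4$ and $z\in\mathbb P^3$ we write $\lambda z$ for the coordinatewise product.

\begin{lm}\label{l3}
The forms $U,V$ can be chosen so that the following holds over every field $E\supseteq\mathbb Q$. If $x(s)\in E[[s]]^n$ is nonconstant and $\lambda(s)\in(E[[s]]^*)^4$, then only finitely many points $z\in\mathbb P^3(E)$ outside the line $Y_1=Y_2=0$ satisfy $F(x(s),\lambda(s)z)=0$.
\end{lm}
\Proof A \emph{configuration} consists of distinct points $x^{(1)},\ldots,x^{(4)}\in\mathbb A^n$, elements $\lambda^{(1)},\ldots,\lambda^{(4)}\in\mathbb G_m^4$, and distinct points $z_1,\ldots,z_d\in\mathbb P^3$ which all lie outside the plane $Y_1=0$, or all outside the plane $Y_2=0$. Configurations form a variety of dimension $4n+16+3d<4d$.

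Four distinct points impose independent conditions on polynomials of degree at most $3$, and $d$ distinct points impose independent conditions on forms of degree $d-1$. So for each configuration the $4d$ equations
\begin{equation}\label{e4}
F(x^{(i)},\lambda^{(i)}z_j)=0
\end{equation}
are independent affine conditions on $(U,V)$. The pairs $(U,V)$ that satisfy (\ref{e4}) for some configuration therefore lie in a proper closed subset defined over $\mathbb Q$. Choose a rational pair outside this subset.

If there were infinitely many points $z$ as in the statement, then $d$ of them would lie outside one of the two planes. Together with $x^{(i)}=x(is)$ and $\lambda^{(i)}=\lambda(is)$, $1\leq i\leq4$, they would form a configuration over $E((s))$ satisfying (\ref{e4}). $\Box$\\

Fix such $U$ and $V$. For a nonempty set $J\subseteq\{1,2,3,4\}$, let $\Lambda_J$ be the ring of differential polynomials over $\mathbb Q$, with one derivation $\partial$, in $x_1,\ldots,x_n$ and $\ell_i$, $i\in J$. Extend $\partial$ to $\Lambda_J[Y_i:i\in J]$ by $\partial Y_i=\ell_iY_i$. Let $F_J$ be obtained from $F$ by setting $Y_i=0$ for $i\notin J$. We give $\Lambda_J[Y,\xi_0,\xi_1]$ the bigrading by the degrees in $Y$ and in $\xi=(\xi_0,\xi_1)$. Let $\mathfrak b_J$ be its bihomogeneous ideal generated by
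$$
Y_i\ \ (i\notin J),\qquad \partial^rF_J\ \ (r\geq0),\qquad A=a_0\xi_1-a_1\xi_0,\qquad A'=b_0\xi_1-b_1\xi_0.
$$

\begin{lm}\label{l4}
There is $\delta\geq4$ such that, for all $J$ and all $e\geq1$, the component of bidegree $(\delta,e+\delta)$ of $\Lambda_J[Y,\xi]/(\mathfrak b_J,\xi_0^e,\xi_1^e)$ is annihilated by a power of each $\partial x_l$.
\end{lm}
\Proof Let $\mathcal U$ be the set of primes of $\Lambda_J$ that do not contain all the $\partial x_l$. Take $\mathfrak p\in\mathcal U$, and let $E$ be the algebraic closure of its residue field. The Taylor homomorphism $u\mapsto\sum_r(\partial^ru)(\mathfrak p)s^r/r!$ gives a nonconstant $x(s)\in E[[s]]^n$ and series $\ell_i(s)$. For $i\in J$ define $\lambda_i(s)$ by $\lambda_i'=\ell_i(s)\lambda_i$ and $\lambda_i(0)=1$. For $i\notin J$ put $\lambda_i=1$. If $z\in E^4$ is supported in $J$, then
$$
F(x(s),\lambda(s)z)=\sum_r(\partial^rF_J)(\mathfrak p,z)\,s^r/r!.
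$$
By Lemma \ref{l3}, the zeros of $\mathfrak b_J$ in $(\mathbb P^3\times\mathbb P^1)(E)$ lie over finitely many points of $\mathbb P^3$ and over the line $Y_1=Y_2=0$. The equations $A=A'=0$ allow at most one $\xi\in\mathbb P^1$ over each point, and they force $\xi_0=0$ over the line. So the projection of these zeros to $\mathbb P^1$ is finite.

It follows that $\mathfrak b_J$ has no projective zeros in $Y$ over $E(\xi_0,\xi_1)$. Hence, for some $j$, the part of $Y$-degree $j$ of $\Lambda_J[Y,\xi]/\mathfrak b_J$ has zero fiber at the prime $\mathfrak p\Lambda_J[\xi]$. This part is a finitely generated graded $\Lambda_J[\xi]$-module. By Nakayama's lemma there is a form $G\in\Lambda_J[\xi]$, nonzero modulo $\mathfrak p$, with $G\cdot(Y)^j\subseteq\mathfrak b_J$.

The same $G$ serves in a neighborhood of $\mathfrak p$. As $\mathcal U$ is quasi-compact, finitely many pairs $(G,j)$ suffice for all $\mathfrak p$ and $J$. Let $\delta\geq4$ bound these $j$ and $\deg G$.

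Now fix $e$ and $\mathfrak p\in\mathcal U$, and take $G$ nonzero modulo $\mathfrak p$. Over the residue field, $G$ is coprime to some $\xi_0^e+\theta\xi_1^e$. These two binary forms generate all forms of degree at least $e+\deg G-1$. So the finitely generated $\Lambda_J$-module in the statement has zero fiber at every $\mathfrak p\in\mathcal U$, which proves the lemma. $\Box$\\

It is essential that $\delta$ does not depend on $e$.

Let $R\supseteq\mathbb Q$ be a domain, $\mathcal D$ a set of derivations of $R$, and $x_1,\ldots,x_n\in R$. Suppose that $y_1,\ldots,y_4$ are nonzero elements of the ordinary ideal generated by all $Dx_l$, $D\in\mathcal D$. Square brackets will denote the $\mathcal D$-stable ideal generated by the enclosed elements. After a substitution $Y_i=y_i^N$, we regard $F,a_i,b_i$ as elements of $R$.

\begin{lm}\label{l5}
For every $e\geq1$ there is $N$ such that, with $Y_i=y_i^N$, all monomials in $Y,\xi$ of bidegree $(\delta+13,e+\delta)$ vanish in $R[\xi]/([F],A,A',\xi_0^e,\xi_1^e)$.
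\end{lm}
\Proof Let $H_j$ be the $R$-submodule of this quotient generated by the monomials of bidegree $(j,e+\delta)$. Thus $H_{j+1}=\sum_iy_i^NH_j$. Put $y_J=\prod_{i\in J}y_i$. Below, $c$ is a sufficiently large integer independent of $N$, and $N\geq c$.

Fix $J$, $l$, and $D\in\mathcal D$. By Lemma \ref{l4}, each monomial $w$ of bidegree $(\delta,e+\delta)$ satisfies a bihomogeneous identity
\begin{equation}\label{e5}
(\partial x_l)^cw\equiv\sum_{r\leq c}G_r\,\partial^rF_J+\sum_{i\notin J}G_i'Y_i\pmod{A,A',\xi_0^e,\xi_1^e}
\end{equation}
in $\Lambda_J[Y,\xi]$. Substitute
$$
\partial^rx_l\mapsto D^rx_l,\qquad \partial^r\ell_i\mapsto N\,D^r(Dy_i/y_i),\qquad Y_i\mapsto y_i^N.
$$
Then $\partial^rF_J$ becomes $D^rF_J$, which is congruent to $-D^r(F-F_J)$ modulo $[F]$. The denominators of all the multipliers are cleared by a power of $y_J$ that is independent of $N$.

Each term of $F-F_J$ has the form $g(x)Y^\a$, where $|\a|=2d$ and $\a_i>0$ for some $i\notin J$. Its $r$-th derivative is divisible by $\prod_{\a_h>0}y_h^{N\a_h-r}$. It is therefore divisible by $y_i^{N-r}$ times a monomial in $Y$ of degree at least $2d-4$. So (\ref{e5}), multiplied by monomials in $Y$, gives
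$$
(Dx_l)^c\,y_J^c\,H_j\subseteq\sum_{i\notin J}y_i^{N-c}H_{j-4}\qquad(j\geq\delta).
$$
An element $y_i$ with $i\in J$ is a combination of finitely many $Dx_l$. A power of it, with exponent independent of $N$, is a combination of the corresponding $(Dx_l)^c$. Enlarging $c$, we get for all $J$
\begin{equation}\label{e6}
y_J^c\,H_j\subseteq\sum_{i\notin J}y_i^{N-c}H_{j-4}\qquad(j\geq\delta).
\end{equation}

Now take $N=4c$. We claim that $y_J^{(u+1)c}H_{\delta+4u}=0$ if $|J|=4-u$, for $0\leq u\leq3$. For $u=0$ this is (\ref{e6}). For $u>0$, (\ref{e6}) and induction give
$$
y_J^{(u+1)c}H_{\delta+4u}\subseteq\sum_{i\notin J}y_J^{uc}\,y_i^{3c}\,H_{\delta+4(u-1)}=0.
$$
The case $u=3$ says that $y_i^NH_{\delta+12}=0$ for every $i$. Hence $H_{\delta+13}=0$. $\Box$

\begin{pr}\label{p3}
There are $F,\Phi_0,\Phi_1\in\sum_iRy_i$ such that $y_1,\ldots,y_4$ lie in the radical of $[F,\Phi_0,\Phi_1]$.
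\end{pr}
\Proof Put $h=2\delta+15$ and $e=3h$, and choose $N$ by Lemma \ref{l5}. Consider
$$
T=R[\xi_0,\xi_1,\eta_0,\eta_1]\big/\big([F],\ a_i-\xi_i\eta_0,\ b_i-\xi_i\eta_1\ \ (i=0,1)\big).
$$
This ring is graded by $\deg R=0$, $\deg\xi_i=1$, $\deg\eta_i=-1$, and $A=A'=0$ in it. Take a monomial whose degree in $\eta$ is at least $\delta+13$ and whose degree in $\xi$ is at least $e+2\delta+13$. It is divisible by a product of $\delta+13$ of the elements $a_i,b_i$ and a monomial of degree $e+\delta$ in $\xi$. By Lemma \ref{l5} it lies in $\xi_0^eT+\xi_1^eT$.

Put $\sigma=\xi_1^2\eta_0-\xi_0^2\eta_1$, an element of degree $1$. Then
$$
a_0^h\xi_1^e-b_1^h\xi_0^e=\sigma\rho,\qquad\text{where}\quad
\rho=(\xi_0\xi_1)^h\sum_{i+j=h-1}(\xi_1^2\eta_0)^i(\xi_0^2\eta_1)^j.
$$
The monomials of $\rho$ have degree $4h-2=e+2\delta+13$ in $\xi$ and degree $h-1$ in $\eta$. Those of $\sigma^{e-1}$ have larger degrees in both. Since $\rho$ and $\sigma^{e-1}$ have degree $e-1$ in $T$, we can write
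$$
\sigma^{e-1}-\rho=\psi_0\xi_1^e-\psi_1\xi_0^e,\qquad\deg\psi_0=\deg\psi_1=-1.
$$
The element $\sigma\psi_i$ is a combination of monomials with equal positive degrees in $\xi$ and $\eta$. So it is the image of some $g_i\in Ra_0+Ra_1+Rb_0+Rb_1$. Define
$$
\Phi_0=a_0^h+g_0,\qquad\Phi_1=b_1^h+g_1.
$$
In $T$ we have
\begin{equation}\label{e7}
\Phi_0\xi_1^e-\Phi_1\xi_0^e=\sigma\rho+\sigma(\sigma^{e-1}-\rho)=\sigma^e.
\end{equation}

Let $R\to E$ be a homomorphism to a field that kills $[F,\Phi_0,\Phi_1]$. Since $a_0b_1=a_1b_0$ in $E$, it extends to $T$. By (\ref{e7}), $\sigma=0$ in $E$. Then $g_i=\sigma\psi_i=0$, and so $a_0=b_1=0$. The identities
$$
a_1^2=a_0b_0+\eta_0\sigma,\qquad b_0^2=a_1b_1-\eta_1\sigma
$$
give $a_1=b_0=0$. Hence all the $y_i$ vanish in $E$. $\Box$

\begin{theor}\label{t4}
Let $k$ have characteristic zero. Every finitely generated ideal of $P=k\{x_1,\ldots,x_n\}$ contained in $I$ has the same radical as an ideal generated by three of its elements.
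\end{theor}
\Proof Take $R=P$, and let $\mathcal D$ consist of all derivations $\{g,\cdot\}$. The $\mathcal D$-stable ideals are the Poisson ideals, and in characteristic zero their radicals are again Poisson ideals. By (\ref{e2}), Proposition \ref{p3} applies to any four nonzero elements of $I$. It replaces them by three elements of the ideal they generate, without changing the radical. The theorem follows by induction on the number of generators. $\Box$

\begin{co}\label{c3}
Let $k$ have characteristic zero. For every $n$ there are $f_1,f_2,f_3\in I$ such that every bracket in $P/(f_1,f_2,f_3)$ is nilpotent. This algebra has no free Poisson subalgebra of rank two. In particular, the generalized Freiheitssatz fails whenever $m\geq3$ and $n\geq m+2$.
\end{co}
\Proof Apply Theorem \ref{t4} to the ideal $I$, which is generated by the elements $\{x_i,x_j\}$. For $m>3$, repeat one of the relations. $\Box$\\

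Proposition \ref{p3} also applies to the ring of ordinary differential polynomials in $y_1,\ldots,y_4$ over $\mathbb Q[x_1]$, with $Dx_1=1$. There it gives three equations in four unknowns whose only solution is zero. Thus the bound predicted by the differential dimension conjecture (see \cite{Li}) fails for three equations, and some hypothesis like those of Section 2 is unavoidable.

\begin{thebibliography}{99}

\bibitem{Brotbek} D.\,Brotbek, On the hyperbolicity of general hypersurfaces, Publ. Math. IH\'ES 126 (2017), 1--34.

\bibitem{Buium} A.\,Buium, Geometry of differential polynomial functions, II: algebraic curves, Amer. J. Math. 116 (1994), 785--818.

\bibitem{Fulton} W.\,Fulton, Intersection Theory, 2nd ed., Springer, 1998.

\bibitem{Kh} O.\,G.\,Kharlampovich, Lyndon's condition for solvable Lie algebras, Izv. Vyssh. Uchebn. Zaved. Mat. (1984), no. 9, 50--59.

\bibitem{KMS} P.\,S.\,Kolesnikov, L.\,G.\,Makar-Limanov, I.\,P.\,Shestakov, The Freiheitssatz for generic Poisson algebras, SIGMA 10 (2014), 115.

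\bibitem{Kras} A.\,F.\,Krasnikov, The theorems on freedom for relatively free Lie algebras with a relations, arXiv:2201.12966.

\bibitem{Li} W.\,Li, From Janet's conjecture to the differential dimension conjecture and Jacobi's bounds, arXiv:2612.33865.

\bibitem{Magnus} W.\,Magnus, \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), J. Reine Angew. Math. 163 (1930), 141--165.

\bibitem{Makar} L.\,Makar-Limanov, Algebraically closed skew fields, J. Algebra 93 (1985), 117--135.

\bibitem{MLTU} L.\,Makar-Limanov, U.\,Turusbekova, U.\,Umirbaev, Automorphisms and derivations of free Poisson algebras in two variables, J. Algebra 322 (2009), 3318--3330.

\bibitem{MLU1} L.\,Makar-Limanov, U.\,Umirbaev, Centralizers in free Poisson algebras, Proc. Amer. Math. Soc. 135 (2007), 1969--1975.

\bibitem{MLU} L.\,Makar-Limanov, U.\,Umirbaev, The Freiheitssatz for Poisson algebras, J. Algebra 328 (2011), 495--503; arXiv:1004.2747.

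\bibitem{Pfister} A.\,Pfister, Quadratic Forms with Applications to Algebraic Geometry and Topology, London Math. Soc. Lecture Note Ser. 217, Cambridge Univ. Press, 1995.

\bibitem{Rom} N.\,S.\,Romanovskii, Free subgroups of finitely presented groups, Algebra i Logika 16 (1977), 88--97.

\bibitem{Shirshov} A.\,I.\,Shirshov, Some algorithmic problems for Lie algebras, Sibirsk. Mat. Zh. 3 (1962), 292--296.

\end{thebibliography}

\end{document}
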